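# A short proof of the multifractal spectrum of Brownian intersection local times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\ell$ be the intersection local time of two independent Brownian paths in dimension two or three. Klenke and Mörters expressed the dimension of the sets of thin points of $\ell$ through an intersection exponent. We give a short proof of their theorem, including the endpoint of the spectrum. The main step is a second moment calculation at a single scale, which shows that $\ell$ can be approximated by measures of bounded energy living on small isolated pieces of the intersection.

## 1. Introduction and main result

### 1.1. Aims and background

Two independent Brownian paths in $\mathbb R^d$, $d=2,3$, with a common starting point meet in a set of dimension $4-d$. This set carries a natural measure $\ell$, the intersection local time, and a ball of radius $r$ around a typical point has mass $r^{4-d+o(1)}$. No ball is heavier than this by a power of $r$. The finer question of thick points was treated by Dembo, Peres, Rosen and Zeitouni [3] and by König and Mörters [7].

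A ball can, however, be much lighter, because the paths may meet near its center and avoid each other in a wide annulus around it. Klenke and Mörters [5] found the dimension spectrum of the resulting *thin points*. Their lower tail estimate for $\ell$ was sharpened by Mörters and Shieh [14], and Mörters and Ortgiese [11] proved a one-dimensional analogue. We know of no other proof of the spectrum itself.

The proof in [5] decomposes the paths according to their visits to spatial cubes. Its lower bound combines percolation test sets, decoupling $\sigma$-fields on two scales, estimates for excursions and conditioned motions, and Baire's theorem. The aim of this paper is to prove the theorem without these tools. We use no result of [5].

### 1.2. Intersection exponents and local times

Besides textbook facts on Brownian motion and Hausdorff dimension, for which see [12], we need the existence of the two objects in the theorem.

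Start $M+N$ independent Brownian motions uniformly on the unit sphere, and stop them when they leave the open ball $B(0,R)$. The first $M$ paths form one packet and the remaining $N$ form another. The *intersection exponent* $\xi_d(M,N)\in(0,\infty)$ is defined by

$$
\mathbb P\{\text{the packets are disjoint}\}=R^{-\xi_d(M,N)+o(1)}\qquad\text{as }R\uparrow\infty. \tag{1.1}
$$

Throughout we write

$$
\delta=4-d,\qquad \xi=\xi_d(2,2).
$$

One has $\xi>\delta$, since $\xi_2(2,2)=35/12$ by [9] and $\xi_3(2,2)>1$ by [8].

Let $W^1,W^2$ be independent Brownian motions started at the origin. For a pair of times $\tau=(s,t)$ put

$$
X(\tau)=W^1(s)-W^2(t),\qquad \pi(\tau)=W^1(s).
$$

Almost surely, the occupation measures of $X$ on the rectangles $[0,s]\times[0,t]$ have densities $\alpha_z(s,t)$ that are jointly continuous in $(z,s,t)$; see [4, 1]. Let $\alpha$ be the measure with distribution function $\alpha_0$. It lives on the zeros of $X$. With $g_\sigma$ the heat kernel, almost surely for all bounded intervals $I,J$,

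$$
\alpha(I\times J)=\lim_{\sigma\downarrow0}\int_{I\times J}g_\sigma(X(\tau))\,d\tau. \tag{1.2}
$$

Other starting points amount to a shift of $z$. By (1.2), the intersection local time of two pieces of path is a measurable function of these pieces. It is unchanged by time reversal and by common translations, and Brownian scaling of space by a factor $c$ multiplies it by $c^\delta$.

The measure $\ell$ is the image of $\alpha|_{[0,1]^2}$ under $\pi$. It is carried by

$$
S=W^1([0,1])\cap W^2([0,1]).
$$

### 1.3. Main result

**Definition 1.1.** The sets of *$a$-thin* and of *strictly $a$-thin* points are

$$
\mathcal T(a)=\Big\{x\in S:\limsup_{r\downarrow0}\frac{\log\ell(B(x,r))}{\log r}\ge a\Big\},\qquad
\mathcal T^s(a)=\Big\{x\in S:\limsup_{r\downarrow0}\frac{\log\ell(B(x,r))}{\log r}= a\Big\}.
$$

**Theorem 1.2** (Klenke and Mörters). *Let $d=2,3$. Almost surely the following holds for all $a$. The set $\mathcal T^s(a)$ is nonempty if and only if $\delta\le a\le \delta\xi/(\xi-\delta)$, and for these $a$,*

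$$
\dim\mathcal T(a)=\dim\mathcal T^s(a)=f(a):=\frac{\delta\xi}{a}+\delta-\xi .
$$

This is Theorem 1.3 of [5], with a null set that does not depend on $a$. We often write $a=b\delta$, so that

$$
f(b\delta)=\delta-\xi(1-1/b).
$$

### 1.4. Overview

We work with pairs of times rather than with cubes in space. Extend $W^1,W^2$ to two-sided Brownian motions, and define the four *arms* at $\tau=(s,t)$ by

$$
Y^{1}_\tau,\ Y^{2}_\tau=W^1(s\pm\cdot)-W^1(s),\qquad Y^{3}_\tau,\ Y^{4}_\tau=W^2(t\pm\cdot)-W^2(t).
$$

For fixed $\tau$ these are independent Brownian motions. Moreover, short arms at $\tau$ and at $\tau'$ are independent when their time intervals are disjoint. These two facts replace the excursion and decoupling arguments of [5].

Section 2 contains the tail estimates. In Section 3.1 we obtain the upper bounds by counting points of a grid in the time square. In Section 3.2 a deterministic lemma reduces the lower bounds, with the endpoint and the probability one statement, to a single approximation result, Proposition 3.3. That result is proved in Sections 3.3 and 3.4.

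We keep three ideas from [5]. These are the multiplication over scales in Proposition 2.4, the creation of thin points by an empty annulus to which the paths do not return, and the use of the upper bound to pass from $\mathcal T$ to $\mathcal T^s$. Other sources are credited where they are used.

The letters $c,C$ denote positive constants, which may depend on the fixed parameters but not on the scales $r,\rho$.

## 2. Tail estimates

For Brownian motions indexed by $i$, let $T^i_r$ be the exit time of the $i$th from $B(0,r)$. For any starting point,

$$
\mathbb P\{T^i_r>t\}\le Ce^{-ct/r^2}. \tag{2.1}
$$

### 2.1. Moments and the absence of thick points

The first lemma is a standard formula of Palm type; compare Le Gall [10, Chapter IX] and [13]. For $\boldsymbol\tau=((s_j,t_j))_{j\le k}\in([0,1]^2)^k$, let $p_{\mathbf s}$ and $p_{\mathbf t}$ be the densities of $(W^1(s_j))_{j\le k}$ and $(W^2(t_j))_{j\le k}$. Conditioning on these values is understood in terms of Brownian bridges.

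**Lemma 2.1.** *For every Borel function $F=F(\boldsymbol\tau,W^1,W^2)\ge0$,*

$$
\mathbb E\int F\,\alpha^{\otimes k}(d\boldsymbol\tau)=\int\langle F\rangle\,d\boldsymbol\tau,
$$

*where both integrals are over $([0,1]^2)^k$ and*

$$
\langle F\rangle=\int p_{\mathbf s}(\mathbf x)\,p_{\mathbf t}(\mathbf x)\,\mathbb E\big[F\,\big|\,W^1(s_j)=W^2(t_j)=x_j\text{ for all }j\big]\,d\mathbf x .
$$

**Proof.** Let $G=\int_0^1g_t\,dt$, which lies in $L^2(\mathbb R^d)$ because $d\le3$. Ordering the times and using the Cauchy–Schwarz inequality gives, for Borel $D\subset\mathbb R^d$ and with $x_0=0$,

$$
\int d\boldsymbol\tau\int_{D^k}p_{\mathbf s}\,p_{\mathbf t}\,d\mathbf x\le (k!)^2\int_{D^k}\prod_{j=1}^kG(x_j-x_{j-1})^2\,d\mathbf x. \tag{2.2}
$$

Hence $\langle1\rangle$ is integrable. It is the density of the centered Gaussian vector $(X(\tau_j))_{j\le k}$ at the origin, where that density is maximal. Therefore

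$$
\mathbb E\prod_{j}g_\sigma(X(\tau_j))\le\langle1\rangle. \tag{2.3}
$$

It suffices to treat bounded continuous $F$. We compute the limit of $\int\mathbb E[F\prod_jg_\sigma(X(\tau_j))]\,d\boldsymbol\tau$ as $\sigma\downarrow0$ in two ways. The integrand tends to $\langle F\rangle$ almost everywhere, because bridges depend continuously on their endpoints. So the limit is $\int\langle F\rangle\,d\boldsymbol\tau$, by (2.3) and dominated convergence. On the other hand, the measures $g_\sigma(X(\tau))\,d\tau$ converge weakly to $\alpha$ by (1.2), and (2.3) bounds all moments of their masses. So the limit is also $\mathbb E\int F\,d\alpha^{\otimes k}$. $\square$

In particular $\mathbb P\{\alpha_0(h,h)>0\}$ is positive. By scaling it does not depend on $h$. Letting $h\downarrow0$ and applying Blumenthal's law, we get

$$
\alpha_0(h,h)>0\quad\text{for all }h>0,\text{ almost surely.} \tag{2.4}
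$$

**Lemma 2.2.** *For $0<\varepsilon<1$, all moments of*

$$
\Lambda_\varepsilon=\sup_{x\in\mathbb R^d,\ r>0}\ \frac{\ell(\bar B(x,r))}{r^{\delta-\varepsilon}}
$$

*are finite. In particular, almost surely $\mathcal T(\delta)=S$ and $\mathcal T^s(a)=\varnothing$ for all $a<\delta$.*

**Proof.** Since $G(x)\le C|x|^{2-d-\varepsilon/4}$, we have $\int_{B(0,r)}G^2\le Cr^{\delta-\varepsilon/2}$. By Lemma 2.1 and (2.2), the sum of $\mathbb E[\ell(D)^k]$ over all dyadic cubes $D$ of side $2^{-n}$ is at most $C2^{-n(k-1)(\delta-\varepsilon/2)}$. Radii $r>1$ are controlled by the total mass. Thus

$$
\mathbb E\Lambda_\varepsilon^k\le C+C\sum_{n\ge0}2^{nk(\delta-\varepsilon)}\,2^{-n(k-1)(\delta-\varepsilon/2)},
$$

which is finite for all large $k$. $\square$

### 2.2. Every intersection carries local time

To use (1.1), we must know that paths with zero intersection local time are disjoint. This is Proposition 2.3 of [5]. We give a martingale proof, which treats one time parameter after the other, as in the proof of Cairoli's inequality [2].

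**Lemma 2.3.** *For arbitrary starting points, almost surely every zero of $X$ in $(0,\infty)^2$ belongs to the support of $\alpha$.*

**Proof.** All infima in this proof are over rational times. For any bounded random variable $V\ge0$ and any filtration $(\mathcal F_t)$,

$$
\inf_t\mathbb E[V\mid\mathcal F_t]>0\quad\text{almost surely on }\{V>0\}. \tag{2.5}
$$

Indeed, stopping the martingale when it falls below $\varepsilon$, first along finite sets of times, gives $\mathbb E[V;\ \inf_t\mathbb E[V\mid\mathcal F_t]<\varepsilon]\le\varepsilon$.

Fix an open rectangle $J$ with rational corners, and let $\mathcal N=\{\alpha(J)=0\}$. We must show that, almost surely on $\mathcal N$, there is no zero of $X$ in $J$. Let $\mathcal F_{s,t}$ be generated by $W^1|_{[0,s]}$ and $W^2|_{[0,t]}$. By (2.5), the variable $V=\inf_s\mathbb P(\mathcal N\mid\mathcal F_{s,\infty})$ is positive on $\mathcal N$. Since the motions are independent,

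$$
\mathbb P(\mathcal N\mid\mathcal F_{s,t})=\mathbb E\big[\mathbb P(\mathcal N\mid\mathcal F_{s,\infty})\,\big|\,\mathcal F_{\infty,t}\big]\ge\mathbb E[V\mid\mathcal F_{\infty,t}].
$$

A second use of (2.5) shows that $\inf_{s,t}\mathbb P(\mathcal N\mid\mathcal F_{s,t})>0$ on $\mathcal N$.

For motions started at the origin, put $\chi_h(z)=\mathbb P\{\alpha_{-z}(h,h)=0\}$. By (2.4) and continuity, $\chi_h(z)\to0$ as $z\to0$. If $[s,s+h]\times[t,t+h]\subset J$, the Markov property gives

$$
\mathbb P(\mathcal N\mid\mathcal F_{s,t})\le\chi_h(X(s,t)).
$$

If $X$ has a zero in $J$, fix a small rational $h$ and let $(s,t)$ approach that zero. The infimum over $(s,t)$ then vanishes, so $\mathcal N$ fails. $\square$

### 2.3. The lower tail

Consider two packets of $M$ and $N$ independent Brownian motions, stopped on leaving $B(0,r)$. Let $L_r$ be their total intersection local time, summed over the $MN$ pairs.

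**Proposition 2.4.** *For every $\varepsilon>0$ there is $C$ such that, for $0<\rho<r$ and all starting points in $\bar B(0,\rho)$,*

$$
\mathbb P\{L_r\le\rho^\delta\}\le C(\rho/r)^{\xi_d(M,N)-\varepsilon}.
$$

**Proof.** We may assume that $\zeta:=\xi_d(M,N)-\varepsilon>0$ and, by scaling, that $\rho=1$. Let $\mathbb P_*$ refer to independent uniform starting points on the unit sphere. Points are polar, so under $\mathbb P_*$ no endpoint of a stopped path lies on another path. By Lemma 2.3 and (1.1),

$$
\mathbb P_*\{L_R=0\}=R^{-\xi_d(M,N)+o(1)}. \tag{2.6}
$$

For $K>2$, let $L^{(j)}$ be the intersection local time between the packets of pieces with time intervals $[T^i_{2K^j},T^i_{K^{j+1}}]$. Condition on the paths up to the times $T^i_{K^j}$, which determine $L^{(0)},\dots,L^{(j-1)}$. By the Poisson kernel formula, the positions at the times $T^i_{2K^j}$ then have joint density at most $C_0=C_0(d,M,N)$ with respect to the uniform law. By scaling, the conditional probability of $\{L^{(j)}\le1\}$ is at most

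$$
C_0\,\mathbb P_*\{L_{K/2}\le(2K^j)^{-\delta}\}.
$$

As $j\to\infty$ this tends to $C_0\mathbb P_*\{L_{K/2}=0\}$. By (2.6), we can fix $K$ so that this limit is less than $K^{-\zeta}$. The conditional probability is then at most $K^{-\zeta}$ for all $j\ge j_0$, say. If $K^n\le r<K^{n+1}$, it follows that

$$
\mathbb P\{L_r\le1\}\le\mathbb P\{L^{(j)}\le1\text{ for }j_0\le j<n\}\le K^{-\zeta(n-j_0)}\le Cr^{-\zeta}.\qquad\square
$$

## 3. The multifractal spectrum

For $0<\eta<1/2$ let $Q_\eta=[\eta,1-\eta]^2$.

### 3.1. Proof of Theorem 1.2, upper bounds

**Proposition 3.1.** *Almost surely, for all $a\ge\delta$, we have $\dim\mathcal T(a)\le f(a)$ if $f(a)\ge0$, and $\mathcal T(a)=\varnothing$ if $f(a)<0$.*

**Proof.** Fix $b>1$ and small $\varepsilon,\eta>0$. Let $r$ run through the numbers $2^{-n}$, and put $\rho=r^b$. If $a>b\delta$, every $x\in\mathcal T(a)$ satisfies

$$
\ell(B(x,3r))\le\rho^\delta\quad\text{for infinitely many }r. \tag{3.1}
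$$

Almost surely (3.1) fails at the origin, by Proposition 2.4 with $M=N=1$, the bound (2.1) and the Borel–Cantelli lemma. By polarity, $W^1(1)$ and $W^2(1)$ are not in $S$. It therefore suffices to cover the points $x=\pi(\tau_0)$ that satisfy (3.1), where $\tau_0\in Q_\eta$ is a zero of $X$.

Take a grid in $Q_\eta$ with mesh at most $\rho^{2+\varepsilon}$ and at most $C\rho^{-4-2\varepsilon}$ points. Call a grid point $\tau$ *marked* if

$$
|X(\tau)|\le\rho\qquad\text{and}\qquad\ell(B(\pi(\tau),2r))\le\rho^\delta .
$$

By Lévy's modulus of continuity, for small $r$ neither path moves by more than $\rho/2$ in time $\rho^{2+\varepsilon}$. So, for infinitely many $r$, the grid point $\tau$ nearest to $\tau_0$ is marked and $x\in B(\pi(\tau),\rho)$.

Seen from $\pi(\tau)$, the four pieces of path issuing from $\tau$ are $Y^1_\tau,Y^2_\tau$ and $Y^3_\tau-z,\ Y^4_\tau-z$, where $z=X(\tau)$. If $\tau$ is marked, then either one of them stays in $B(0,r)$ up to time $\eta/2$, or all have left by then and $L_r\le\rho^\delta$. For fixed $z$, this event depends only on the arms up to time $\eta/2$. For $|z|\le\rho$ it has probability at most $C(\rho/r)^{\xi-\varepsilon}$, by (2.1) and Proposition 2.4.

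Given the arms up to time $\eta/2$, the variable $X(\tau)$ has density at most $C$, since it contains the independent summand $W^1(\eta/2)$. Integrating over $|z|\le\rho$, we find that the number $N_r$ of marked points satisfies

$$
\mathbb EN_r\le C\rho^{-4-2\varepsilon}\rho^d(\rho/r)^{\xi-\varepsilon}\le C\rho^{-f(b\delta)-3\varepsilon}.
$$

Hence $\sum_r\rho^\gamma N_r<\infty$ almost surely whenever $\gamma>f(b\delta)+3\varepsilon$. For positive $\gamma$ this bounds the dimension by $\gamma$. If $\gamma=0$ is allowed, there are eventually no marked points and the set is empty.

Now let $\varepsilon,\eta\downarrow0$ and $b\uparrow a/\delta$ through rational values. This settles all $a>\delta$. The same count with only the condition $|X(\tau)|\le\rho$ gives $\dim S\le\delta$, which is the case $a=\delta$. $\square$

### 3.2. Lower bounds: the energy technique

For $\gamma\ge0$ write

$$
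I_\gamma(\mu)=\iint|x-y|^{-\gamma}\,\mu(dx)\,\mu(dy),
$$

where the kernel is identically one if $\gamma=0$. The next lemma is a criterion of the kind introduced by Persson and Reeve [16]; see also [15]. Its proof is an iterated redistribution of mass, as used for logarithmic capacity by Kleptsyn and Quintino [6].

**Lemma 3.2.** *Let $\nu\ne0$ be a finite measure with compact support, let $\gamma\ge0$, and let $U_1,U_2,\ldots$ be open sets. Suppose that for each $n$ there are $\beta>\gamma$ and measures $\nu_j$ carried by $U_n$, each with a bounded density with respect to $\nu$, such that*

$$
\nu_j\to\nu\ \text{ weakly}\qquad\text{and}\qquad\sup_jI_\beta(\nu_j)<\infty.
$$

*Then $\operatorname{supp}\nu\cap\bigcap_nU_n$ carries a nonzero measure $\mu$ with $I_\gamma(\mu)<\infty$.*

**Proof.** Energy is lower semicontinuous, so $I_\beta(\nu)$ and $I_\gamma(\nu)$ are finite. For each sequence in the hypothesis and each bounded continuous $\varphi\ge0$,

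$$
I_\gamma(\varphi\nu_j)\to I_\gamma(\varphi\nu). \tag{3.2}
$$

Indeed, this holds for the continuous kernel $(|x-y|\vee\varepsilon)^{-\gamma}$, which differs from the true kernel by at most $\varepsilon^{\beta-\gamma}|x-y|^{-\beta}$.

Normalize $\nu$ to have mass one, and fix $K>I_\gamma(\nu)$. We construct continuous functions $\varphi_n\ge0$ of compact support such that

$$
\int\varphi_n\,d\nu>\tfrac12,\qquad I_\gamma(\varphi_n\nu)<K, \tag{3.3}
$$

and, for $n\ge1$, the support of $\varphi_n$ lies in the open set $O_n=U_n\cap\{\varphi_{n-1}>0\}$.

Let $\varphi_0=1$ on $\operatorname{supp}\nu$. Given $\varphi_{n-1}$, take the sequence belonging to $U_n$. For large $j$, the bounded function $\varphi_{n-1}\,d\nu_j/d\nu$ satisfies (3.3), by weak convergence and (3.2). It vanishes outside $O_n$. Hence it is the $\nu$-almost everywhere limit of a bounded sequence of nonnegative continuous functions with compact support in $O_n$. By dominated convergence one of these satisfies (3.3), and we call it $\varphi_n$.

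The measures $\varphi_n\nu$, normalized to mass one, have energy at most $4K$ and decreasing compact supports, the $n$th contained in $U_n$. Any weak limit point serves as $\mu$. $\square$

We apply the lemma to the image $\nu$ of $\alpha|_{Q_\eta}$ under $\pi$. For $b>1$ and $0<r<1$, let

$$
E_r=\{x\in S:\text{ no }y\in S\text{ satisfies }r^b<|x-y|<r\}
$$

be the closed set of points surrounded by an empty annulus.

**Proposition 3.3.** *Fix $\eta$, $b>1$ and $0<\beta<f(b\delta)$. For small $r$ there are random measures $\nu_r$ carried by $E_r$, each with a bounded density with respect to $\nu$, such that, as $r\downarrow0$:*

(i) *$\mathbb EI_\beta(\nu_r)$ stays bounded;*

(ii) *$\nu_r(\varphi)\to\nu(\varphi)$ in $L^2(\mathbb P)$ for every continuous $\varphi:\mathbb R^d\to[0,1]$.*

We first show how the theorem follows.

**Proof of Theorem 1.2, lower bounds.** Applying (ii) to a countable convergence-determining family, we find a sequence of radii along which $\nu_r\to\nu$ weakly, almost surely. By (i) and Fatou's lemma, $I_\beta(\nu_r)$ is bounded along a further, random, subsequence.

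Fix a realization for which this holds for all admissible rational $\eta,b,\beta$, and for which (2.4) and the conclusions of Lemma 2.2 and Proposition 3.1 hold. By (2.4), we can choose a rational $\eta$ with $\nu\neq0$.

Let $a>\delta$ with $\gamma:=f(a)\ge0$. Choose $a_n\in(\delta,a)$ with $a_n\uparrow a$, and define the open sets

$$
U_n=\{x\in\mathbb R^d:\ \ell(\bar B(x,r))<r^{a_n}\text{ for some }0<r<1/n\}.
$$

Given $n$, pick rational $b,\beta$ with $a_n<b\delta<a$ and $\gamma<\beta<f(b\delta)$. Pick $\varepsilon>0$ with $b(\delta-\varepsilon)>a_n$. For small $r$, every $x\in E_r$ satisfies

$$
\ell(\bar B(x,r/2))\le\ell(\bar B(x,r^b))\le\Lambda_\varepsilon r^{b(\delta-\varepsilon)}<(r/2)^{a_n},
$$

so $E_r\subset U_n$. Lemma 3.2 now gives a nonzero measure $\mu$ on $S\cap\bigcap_nU_n\subset\mathcal T(a)$ with $I_\gamma(\mu)<\infty$. By the energy method, $\mu$ vanishes on Borel sets of dimension less than $f(a)$. For $a=\delta$ we take $\mu=\ell$, which is carried by $\mathcal T(\delta)$ and has the same vanishing property by Lemma 2.2.

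By Proposition 3.1, each set $\mathcal T(a+1/k)$ is empty or has dimension less than $f(a)$. Hence $\mu$ is carried by

$$
\mathcal T(a)\setminus\bigcup_{k\ge1}\mathcal T(a+1/k)=\mathcal T^s(a).
$$

Thus $\mathcal T^s(a)$ is nonempty, also when $f(a)=0$, and has dimension at least $f(a)$. Together with Lemma 2.2 and Proposition 3.1, this proves the theorem. $\square$

### 3.3. Lower bounds: construction of the measures

We obtain $\nu_r$ by keeping those $\tau$ whose arms produce an empty annulus, and dividing by the probability of this behavior.

Fix $\varepsilon>0$ so small that

$$
\theta:=f(b\delta)-\beta-(13+\xi)\varepsilon>0.
$$

Let $V(r)$ be the expected volume of the $r$-neighborhood of $W^1([0,1])$. The path has volume zero, so $V(r)\to0$. We use radii $\rho<r<R$ and times $h<H$ given by

$$
\rho=r^b,\qquad R=r^{1-\varepsilon},\qquad h=r^{2-3\varepsilon},\qquad H=2h+V(r)^{1/d}.
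$$

All of them tend to zero with $r$, which we assume to be small. For four independent Brownian motions $Y=(Y^1,\dots,Y^4)$ from the origin, define the following events.

- $A$: all $T^i_R\le h$, and the pieces $Y^i([T^i_\rho,T^i_R])$ with $i=1,2$ do not meet those with $i=3,4$.
- $A^*$: the event $A$ holds, and $r\le|Y^i|\le H^{1/3}$ on $[T^i_R,H]$ for every $i$.
- $D^i$: the path $Y^i$ visits $B(0,r)$ during $[H,1]$.

Thus $A$ is determined by time $h$, and $A^*$ by time $H$. Put

$$
w(\tau)=\frac{\mathbf 1_{A^*}(Y_\tau)}{\mathbb P(A^*)},\qquad
\nu_r(\varphi)=\int_{Q_\eta}\varphi(\pi(\tau))\,\mathbf 1_{E_r}(\pi(\tau))\,w(\tau)\,\alpha(d\tau).
$$

Then $\nu_r$ is carried by $E_r$, and $\nu_r\le\nu/\mathbb P(A^*)$.

**Lemma 3.4.**

(a) *We have $w(\tau)\le C\,\mathbf 1_A(Y_\tau)/\mathbb P(A)$ and $w(\tau)\le\rho^{f(b\delta)-\delta-\xi\varepsilon}$.*

(b) *For each $i$, $\mathbb P(D^i\mid A)\to0$ as $r\downarrow0$.*

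(c) *If $\tau\in Q_\eta$, $X(\tau)=0$ and $Y_\tau\in A^*\setminus\bigcup_iD^i$, then $\pi(\tau)\in E_r$.*

**Proof.** (a) A Brownian motion started at radius $R$ reaches radius $1$ before radius $r$ with probability $\varepsilon$ if $d=2$, and with probability tending to one if $d=3$. Since $R\le\sqrt H$, the probability that it leaves $B(0,H^{1/3})$ within time $H$ tends to zero. The strong Markov property at the times $T^i_R$ therefore gives

$$
\mathbb P(A^*)\ge(\varepsilon/2)^4\,\mathbb P(A),
$$

which is the first bound.

The points $Y^i(T^i_\rho)$ are independent and uniform on $\partial B(0,\rho)$. By (1.1) and (2.1),

$$
\mathbb P(A)\ge(\rho/R)^{\xi+o(1)}-Ce^{-cr^{-\varepsilon}}=\rho^{\delta-f(b\delta)+\xi\varepsilon/b+o(1)}.
$$

As $b>1$, the second bound follows.

(b) Given $Y$ up to time $h$, the point $Y^i(H)$ has density at most $CH^{-d/2}$. The probability of hitting $B(0,r)$ within unit time, integrated over all starting points, equals $V(r)$. Hence

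$$
\mathbb P(D^i\mid A)\le CH^{-d/2}V(r)\le CV(r)^{1/2}.
$$

(c) Let $x=\pi(\tau)$ and $y\in S\cap B(x,r)$. The point $y-x$ is visited by time $1$ by an arm with $i\le2$ and by an arm with $i\ge3$. No arm visits $B(0,r)$ during $[T^i_R,1]$, so both visits precede the exit from $B(0,R)$. By the definition of $A$, one of them precedes the exit from $B(0,\rho)$. Thus $|y-x|<\rho$. $\square$

### 3.4. Lower bounds: proof of Proposition 3.3

For $\tau=(s,t)$ and $\tau'=(s',t')$ in $Q_\eta$, write

$$
u=|s-s'|,\qquad v=|t-t'|,\qquad w=w(\tau),\qquad w'=w(\tau').
$$

Call the pair *near* if $u\wedge v\le3h$, and *far* otherwise. We use Lemma 2.1 with $k=2$.

**Step 1: conditioning on the arms.** Suppose $u,v>0$ and $0\le\lambda\le\frac13\min(u,v,\eta)$. Let $\mathcal G_\lambda$ be generated by $Y_\tau$ and $Y_{\tau'}$ up to time $\lambda$. These eight arms are independent of each other and of the remaining increments. If $s<s'$, the conditional density of $(W^1(s),W^1(s'))$ given $\mathcal G_\lambda$ is therefore

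$$
q^1_\lambda(x,y)=g_{s-\lambda}(x-\Delta)\,g_{u-2\lambda}(y-x-\Delta'). \tag{3.4}
$$

Here each of the shifts $\Delta,\Delta'$ is a signed sum of at most two arm positions at time $\lambda$. If $s'<s$, exchange $(s,x)$ and $(s',y)$. Define $q^2_\lambda$ in the same way for $(W^2(t),W^2(t'))$.

Let $F\ge0$ be measurable with respect to $\mathcal G_\lambda\vee\sigma(W^1)$. In the definition of $\langle F\rangle$, integrate out the increments of $W^2$ that do not belong to its four arms. This gives

$$
\langle F\rangle=\mathbb E\big[F\,q^2_\lambda(W^1(s),W^1(s'))\big],
$$

and the same holds with the two motions interchanged. We record two consequences. If $F\geq 0$ depends only on $\mathcal G_\lambda$ and on one of the two motions, then

$$
\langle F\rangle\le C(u\wedge v)^{-d/2}\,\mathbb EF. \tag{3.5}
$$

If $F\ge0$ is $\mathcal G_\lambda$-measurable and $\psi\ge0$ is Borel, then

$$
\big\langle F\,\psi(\pi(\tau),\pi(\tau'))\big\rangle=\mathbb E\Big[F\iint\psi\,q^1_\lambda\,q^2_\lambda\,dx\,dy\Big]. \tag{3.6}
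$$

From now on we omit the arguments $\pi(\tau),\pi(\tau')$ inside the brackets.

**Step 2: far pairs.** Let $\kappa(x,y)=1+|x-y|^{-\beta}$. For a far pair we may take $\lambda=h$. Substitute $z=y-x$, bound the first factor of $q^2_h$ by a constant, and integrate the first factor of $q^1_h$ over $x$. For some shifts $z_1,z_2$ this gives

$$
\iint\kappa\,q^1_h\,q^2_h\le C\int(1+|z|^{-\beta})\,g_{u-2h}(z-z_1)\,g_{v-2h}(z-z_2)\,dz\le C(u\vee v)^{-d/2}(u\wedge v)^{-\beta/2}.
$$

For the last inequality, bound the Gaussian of larger variance by its maximum, and use

$$
\sup_{z_0}\int|z|^{-\beta}g_\sigma(z-z_0)\,dz\le C\sigma^{-\beta/2}.
$$

By Lemma 3.4(a), $ww'$ is at most a constant times $\mathbf 1_A(Y_\tau)\mathbf 1_A(Y_{\tau'})/\mathbb P(A)^2$. This variable is $\mathcal G_h$-measurable and has mean one. So (3.6) yields

$$
\langle ww'\kappa\rangle\le C(u\vee v)^{-d/2}(u\wedge v)^{-\beta/2}\qquad\text{for far pairs.} \tag{3.7}
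$$

The right side does not depend on $r$. It is integrable over $Q_\eta^2$, because $\beta<4-d\le2$.

**Step 3: near pairs.** Here the empty annulus gives a pathwise bound. The Hölder constants of order $\frac12-\varepsilon$ of the two paths on $[0,1]$ have all moments, and $h^{1/2-\varepsilon}\le r^{1-4\varepsilon}$. Hence there is $Z\ge1$, with all moments and not depending on $r$, such that every near pair of zeros of $X$ satisfies

$$
|\pi(\tau)-\pi(\tau')|=|W^1(s)-W^1(s')|=|W^2(t)-W^2(t')|\le Zr^{1-4\varepsilon}.
$$

A ball of radius $Zr^{1-4\varepsilon}$ is covered by at most $CZ^d\rho^{-12\varepsilon}$ sets of diameter less than $r$. The part of $E_r$ in any one of them has diameter at most $\rho$, and so has $\ell$-mass at most $\Lambda_\varepsilon\rho^{\delta-\varepsilon}$. Also, summing over dyadic annuli gives

$$
\int_{B(x,\rho)}\kappa(x,y)\,\ell(dy)\le C\Lambda_\varepsilon\rho^{\delta-\varepsilon-\beta}.
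$$

Outside $B(x,\rho)$ we have $\kappa(x,\cdot)\le2\rho^{-\beta}$. Therefore, for every $x$,

$$
\int_{E_r\cap\bar B(x,Zr^{1-4\varepsilon})}\kappa(x,y)\,\ell(dy)\le C\Lambda_\varepsilon Z^d\rho^{\delta-\beta-13\varepsilon}.
$$

By Lemma 3.4(a), $\nu_r\le\rho^{f(b\delta)-\delta-\xi\varepsilon}\,\ell|_{E_r}$. So the near pairs contribute at most

$$
C\Lambda_\varepsilon Z^d\rho^{\theta}\,\nu_r(\mathbb R^d) \tag{3.8}
$$

to $\iint\kappa\,d\nu_r\,d\nu_r$.

Let $m_r=\mathbb E[\nu_r(\mathbb R^d)^2]$, which is finite. Combining Lemma 2.1, (3.7), (3.8) and the Cauchy–Schwarz inequality, we get

$$
m_r+\mathbb EI_\beta(\nu_r)\le C+C\rho^\theta\sqrt{m_r}.
$$

It follows that $m_r$ and $\mathbb EI_\beta(\nu_r)$ are bounded, which proves (i). It also follows that the expectation of (3.8) tends to zero.

**Step 4: convergence.** Let $\psi(x,y)=\varphi(x)\varphi(y)$, and fix $\tau,\tau'$ with $u,v>0$. For small $r$ we may take $\lambda=H$ in Step 1. Then $w$ and $ww'$ are $\mathcal G_H$-measurable and have mean one.

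Under each of the probability measures $w\,d\mathbb P$ and $ww'\,d\mathbb P$, the shifts in $q^1_H,q^2_H$ tend to zero in probability. Indeed, an arm conditioned by $A^*$ has norm at most $H^{1/3}$ at time $H$, and any other arm is an ordinary Brownian motion. By (3.4), the integral $\iint\psi\,q^1_\lambda q^2_\lambda$ is a bounded continuous function of $\lambda$ and the shifts. It equals $\langle\psi\rangle$ when they all vanish. Hence (3.6) gives

$$
\langle ww'\psi\rangle\to\langle\psi\rangle\qquad\text{and}\qquad\langle w\psi\rangle\to\langle\psi\rangle. \tag{3.9}
$$

In $\mathbb E[\nu_r(\varphi)^2]$, the near pairs are negligible by Step 3. For the far pairs we drop the indicators of $E_r$, and apply dominated convergence using (3.7) and (3.9). The result is

$$
\limsup_{r\downarrow0}\mathbb E[\nu_r(\varphi)^2]\le\int_{Q_\eta^2}\langle\psi\rangle\,d\tau\,d\tau'=\mathbb E[\nu(\varphi)^2]. \tag{3.10}
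$$

For the mixed moment we must keep the indicator. The conditioning in $\langle\cdot\rangle$ forces $X(\tau)=0$. So Lemma 3.4 and (3.5), with $\lambda=h$, give

$$
\big\langle w\,\mathbf 1\{\pi(\tau)\notin E_r\}\big\rangle\le\frac{C}{\mathbb P(A)}\sum_{i=1}^4\big\langle\mathbf 1_{A\cap D^i}(Y_\tau)\big\rangle\le C(u\wedge v)^{-d/2}\sum_{i=1}^4\mathbb P(D^i\mid A)\longrightarrow0 .
$$

With (3.9), this shows that $\langle w\,\mathbf 1_{E_r}(\pi(\tau))\,\psi\rangle\to\langle\psi\rangle$ for almost every pair. By Lemma 2.1 and Fatou's lemma,

$$
\liminf_{r\downarrow0}\mathbb E[\nu_r(\varphi)\,\nu(\varphi)]\ge\mathbb E[\nu(\varphi)^2]. \tag{3.11}
$$

Together, (3.10) and (3.11) give $\mathbb E[(\nu_r(\varphi)-\nu(\varphi))^2]\to0$, which is (ii). This proves Proposition 3.3, and with it Theorem 1.2. $\square$
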